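# Greedy Column Subset Selection: A Short Proof via the Residual

Claude

*Autonomous unpublished manuscript*

## Abstract

The greedy algorithm is a standard way to summarize a matrix by a few columns. Altschuler et al. (ICML 2016) proved that after $16k/(\varepsilon\sigma)$ steps it captures a $1-\varepsilon$ fraction of the mass captured by the best $k$ columns, where $\sigma$ is the least squared singular value of those columns. We prove this theorem, with $4$ in place of $16$, in three displayed lines. The proof projects the current residual onto the optimal subspace, applies the triangle inequality, and telescopes. The same estimates give short proofs for the distributed and subsampled versions of the algorithm. They also show that the distributed guarantee needs only $k$ columns per machine.

## 1. Introduction

A dataset with many features can often be described well by a small number of them. Column subset selection makes this precise: given a matrix $A$, it asks for $k$ columns $S$ that maximize
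$$f(S)=\|\Pi_S A\|_F^2,$$
where $\Pi_S$ is the orthogonal projector onto their span.

The objective is not submodular, so the classical analysis of greedy selection does not apply. Altschuler, Bhaskara, Fu, Mirrokni, Rostamizadeh and Zadimoghaddam [1] nevertheless obtained a $(1-\varepsilon)$ guarantee that depends on the conditioning of the optimal columns alone. This paper gives a more direct proof of their theorem.

### 1.1 Our contributions

*A short analysis of Greedy.* Let $R$ be the part of $A$ that the algorithm has not yet captured. The marginal gains of the optimal columns add up to at least $\sigma\|\Pi_{OPT}R\|_F^2$, and the triangle inequality bounds this norm from below. It follows that the reciprocal of the optimality gap rises by a fixed amount in every step. Section 3, together with the textbook inequality (1) below, is the entire proof. The later sections are applications.

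*Distributed and subsampled Greedy.* We recover the other greedy guarantees of [1] from the same estimates. In the distributed algorithm, the budgets of $32k/\sigma$ and $12k/\sigma$ columns can both be lowered to $k$ with no loss in the stated guarantee.

### 1.2 Related Work

The proof in [1] has three stages. It first treats a single target vector, by expanding an optimal direction in the optimal columns, orthogonalizing and renormalizing those columns, and applying Cauchy–Schwarz. It then passes to matrices using truncated ratios and Jensen's inequality. Finally, it divides the run into phases that halve the gap.

The shortest alternative we know comes from approximation theory. Building on [7], Barron, Cohen, Dahmen and DeVore [3, Theorem 2.3] show that $N$ orthogonal greedy steps approximate a vector $u$ with squared error at most $\|u-h\|^2+4\|h\|_{\mathcal L_1}^2/N$, for every $h$. Related bounds for convex losses appear in [12]. Their argument can be adapted to column selection, where it also gives the constant $4$, so we do not claim that constant as new. The adaptation introduces a dictionary of rank-one matrices, expands $\Pi_{OPT}A$ in it, and bounds the $\ell_1$ norm of the coefficients. It then uses $\ell_1$–$\ell_\infty$ duality, Cauchy–Schwarz and AM–GM, and ends with an induction by cases.

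Our proof shares with both of these the plan of bounding the gain of one step. It never expands anything in the optimal columns, so there are no coefficients to control. It also needs no single-vector case, no auxiliary dictionary and no phases.

The individual ingredients are known. Lemma 1 is the matrix form of a standard estimate [3, (2.14)]. The bound $\|\Pi_{OPT}R\|_F\ge\sqrt{f(OPT)}-\sqrt{f(T)}$, for the residual $R$ of a set $T$, appears in [1, Appendix A.7]. There it is derived from the single-vector calculation and used for the multi-round algorithm. Telescoping reciprocals is familiar from gradient descent [11]. Our contribution is the chain (3), which combines these so that the remaining machinery is unnecessary.

Other analyses [4, 5, 6] depend on the conditioning of further column sets and do not give the theorem of [1]. The closest is [4], which also compares Frobenius norms through a singular value. It does so for the optimal columns *after* projecting them away from the current solution, which can ruin their conditioning. We leave the columns unchanged and work with the residual.

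For the distributed algorithm we use the random partitioning argument of [2, 9], as [1] does. The additive weight in Section 4 was used in [8] to prove approximate subadditivity.

### 1.3 Background and Notation

Throughout, $\|\cdot\|$ is the Frobenius norm and $f(T)=\|\Pi_TA\|^2$. This function is monotone under inclusion. A set $S$ of vectors is identified with the matrix having them as columns. As in [1], $\sigma_{\min}(S)$ and $\sigma_{\max}(S)$ are the extreme *squared* singular values, that is, the extreme eigenvalues of $S^\top S$. For unit columns, $\sigma_{\min}(S)\le1\le\sigma_{\max}(S)$.

The matrix $SS^\top$ vanishes on $\operatorname{span}(S)^\perp$, and its eigenvalues on $\operatorname{span}(S)$ are eigenvalues of $S^\top S$. Hence, for every matrix $X$,
$$\sigma_{\min}(S)\,\|\Pi_SX\|^2\le\|S^\top X\|^2\le\sigma_{\max}(S)\,\|\Pi_SX\|^2. \tag{1}$$

## 2. Greedy Algorithm for Column Selection

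We work in the general setting of [1]. The target is $A\in\mathbb R^{m\times n_A}$, and the candidates are the columns of $B\in\mathbb R^{m\times n_B}$, scaled to unit length. Let $OPT$ be a set of $k$ candidates maximizing $f$.

**Algorithm 1: Greedy$(A,B,r)$**

1. Set $T_0=\emptyset$.
2. For $t=0,\dots,r-1$, choose a column $v$ of $B$ maximizing $f(T_t\cup v)$ and set $T_{t+1}=T_t\cup v$.
3. Return $T_r$.

An empty pool of candidates returns $\emptyset$. Ties may be broken arbitrarily in Section 3. In Section 4 they are broken by one fixed ordering of all the columns.

### 2.1 Distributed Implementation

**Algorithm 2: DistGreedy, with $\ell$ machines and budgets $k',k''$**

1. Send each column of $B$ independently to a uniformly random machine, forming $B_1,\dots,B_\ell$.
2. Compute $G_i=\text{Greedy}(A,B_i,k')$ for each $i$.
3. Compute $G_0=\text{Greedy}(A,\bigcup_{i\ge1}G_i,k'')$.
4. Return the best of $G_0,G_1,\dots,G_\ell$.

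## 3. Performance analysis of Greedy

**Theorem 1.** *Let $S$ be any set of $k$ columns of $B$ with $\sigma=\sigma_{\min}(S)>0$. For every integer $r\ge0$,*
$$f(T_r)\ \ge\ \frac{r}{r+4k/\sigma}\,f(S).$$
*In particular, $f(T_r)\ge(1-\varepsilon)f(S)$ whenever $r\ge 4k/(\varepsilon\sigma)$.*

Taking $S=OPT$ gives Theorem 1 of [1], with $4$ in place of $16$. The proof rests on the fact that a column gains at least its squared correlation with the residual.

**Lemma 1.** *Let $T$ be a set of vectors, let $R=A-\Pi_TA$, and let $S$ be a set of unit vectors. Then*
$$\sum_{v\in S}\big(f(T\cup v)-f(T)\big)\ \ge\ \|S^\top R\|^2 .$$

*Proof.* For $v\in S$, the matrix $D=\Pi_{T\cup v}-\Pi_T$ is an orthogonal projector, and $Dv=(I-\Pi_T)v$. Therefore
$$f(T\cup v)-f(T)=\|DA\|^2\ge\|v^\top DA\|^2=\|v^\top R\|^2. \tag{2}$$
Sum over $v$. ∎

*Proof of Theorem 1.* We may assume $f(S)>0$ and scale $A$ so that $f(S)=1$. Put $x_t=\|\Pi_{T_t}A\|$ and $R_t=A-\Pi_{T_t}A$. If $x_r\ge1$ there is nothing to prove, so let $0=x_0\le\dots\le x_r<1$.

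The greedy column gains at least the average gain of the columns of $S$. So Lemma 1, inequality (1) and the triangle inequality give, for $t<r$,
$$k\,(x_{t+1}^2-x_t^2)\ \ge\ \|S^\top R_t\|^2\ \ge\ \sigma\,\|\Pi_SA-\Pi_S\Pi_{T_t}A\|^2\ \ge\ \sigma\,(1-x_t)^2. \tag{3}$$
Consequently,
$$\frac1{1-x_{t+1}^2}-\frac1{1-x_t^2}\ \ge\ \frac{x_{t+1}^2-x_t^2}{(1-x_t^2)^2}\ \ge\ \frac{\sigma}{k(1+x_t)^2}\ \ge\ \frac{\sigma}{4k}. \tag{4}$$
Summing over $t<r$ gives $1/(1-x_r^2)\ge1+r\sigma/(4k)$, which is the theorem. ∎

**Remark 1.** The potential in (4) matches the lower-bound example of [1, Appendix A.3]. In that example $k=2$, $\sigma$ has order $\theta^2$, and $1/(1-x_t^2)$ equals $1+4\theta^2t$ exactly.

**Remark 2.** The second half of the proof also applies to randomized procedures. Normalize $f(S)=1$, and suppose that random sets $\emptyset=C_0\subseteq C_1\subseteq\cdots$ satisfy, for some $c>0$,
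$$\mathbb E\big[f(C_{t+1})-f(C_t)\mid C_t\big]\ \ge\ c\,\big(1-\sqrt{f(C_t)}\big)_+^2,$$
where $y_+=\max\{y,0\}$. The function $z\mapsto(1-\sqrt z)_+^2$ is convex. So the numbers $x_t=\sqrt{\mathbb Ef(C_t)}$ satisfy $x_{t+1}^2-x_t^2\ge c(1-x_t)^2$ while $x_t<1$. Using (4) with $c$ in place of $\sigma/k$, we get $\mathbb Ef(C_r)\ge r/(r+4/c)$.

## 4. Distributed Greedy Algorithm

From now on, assume $\sigma=\sigma_{\min}(OPT)>0$, and write $\Lambda=\sigma_{\max}(OPT)$ and $\kappa=\Lambda/\sigma$.

### 4.1 Analyzing one round

To prepare for several rounds, we allow a fixed set $C$ of previously chosen columns. Every step of Algorithm 2 then uses the objective $h(V)=f(C\cup V)-f(C)$. Let $R=A-\Pi_CA$.

**Theorem 2.** *If $k',k''\ge k$, the output $G$ of DistGreedy satisfies*
$$\mathbb E\,h(G)\ \ge\ \frac{\|\Pi_{OPT}R\|^2}{8\kappa}.$$
*For $C=\emptyset$, this reads $\mathbb Ef(G)\ge f(OPT)/(8\kappa)$.*

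Theorem 2 of [1] is the case $C=\emptyset$, $k'=32k/\sigma$, $k''=12k/\sigma$. We use the following weight, and two random subsets of $OPT$:
$$w(J)=\|J^\top R\|^2=\sum_{v\in J}\|v^\top R\|^2,$$
$$W=OPT\cap\bigcup_{i\ge1}G_i,\qquad N=\{v\in OPT: v\notin\text{Greedy}(A,B_1\cup v,k')\}.$$

**Proof outline.** The set $G_0$ competes with $W$, and $G_1$ competes with $N$. Each optimal column belongs to one of these two sets on average. Since $w$ is additive, linearity of expectation finishes the proof.

**Lemma 2.** *If Greedy runs for at least $k$ steps on a pool containing $J\subseteq OPT$, its output $H$ satisfies $w(J)\le4\Lambda\,h(H)$.*

*Proof.* Assume $J\neq\emptyset$. Some step gains at most $h(H)/k$. Let $T$ consist of $C$ and the columns chosen before that step. By Lemma 1,
$$\|J^\top(A-\Pi_TA)\|^2\le|J|\,h(H)/k\le h(H).$$
Also, since $J\subseteq OPT$ and $C\subseteq T\subseteq C\cup H$,
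$$\|J^\top(\Pi_TA-\Pi_CA)\|^2\le\Lambda\big(f(T)-f(C)\big)\le\Lambda\,h(H).$$
The triangle inequality gives $\sqrt{w(J)}\le(1+\sqrt\Lambda)\sqrt{h(H)}$, and $\Lambda\ge1$. ∎

The next lemma is standard [2, 9]. We include its proof in Appendix A.1.

**Lemma 3.** *We have $\text{Greedy}(A,B_1\cup N,k')=G_1$. Moreover, $\Pr[v\in W]+\Pr[v\in N]=1$ for each $v\in OPT$.*

*Proof of Theorem 2.* Apply Lemma 2 to $W$ in the pool $\bigcup_{i\ge1}G_i$, and to $N$ in the pool $B_1\cup N$. By Lemma 3 and (1),
$$8\Lambda\,\mathbb E\,h(G)\ge4\Lambda\,\mathbb E\big[h(G_0)+h(G_1)\big]\ge\mathbb E\big[w(W)+w(N)\big]=w(OPT)\ge\sigma\|\Pi_{OPT}R\|^2.\qquad∎$$

### 4.2 Multi-round algorithm

Start from $C_0=\emptyset$. To obtain $C_{t+1}$, run DistGreedy with $C=C_t$ and a fresh partition, and add its output to $C_t$.

**Theorem 3.** *If $k',k''\ge k$ and $r\ge32\kappa/\varepsilon$, then $\mathbb Ef(C_r)\ge(1-\varepsilon)f(OPT)$.*

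*Proof.* Normalize $f(OPT)=1$. As in (3), $\|\Pi_{OPT}(A-\Pi_{C_t}A)\|\ge(1-\sqrt{f(C_t)})_+$. By Theorem 2, Remark 2 applies with $c=1/(8\kappa)$. ∎

## 5. Faster Greedy by subsampling

Fix $\delta\in(0,1)$. In each step, Lazier-than-lazy Greedy [10] examines only a uniformly random subset of $s=\lceil(n_B/k)\ln(1/\delta)\rceil$ unselected columns, or all of them if fewer remain. It adds the best column examined. The following statement gives the guarantee of [1, Theorem 5], and is proved in Appendix A.2.

**Theorem 4.** *For $r\ge4k/(\varepsilon\sigma)$, the output $T_r$ of this algorithm satisfies $\mathbb Ef(T_r)\ge(1-\varepsilon-\delta)f(OPT)$. The algorithm evaluates at most $rs$ marginal gains.*

## References

1. J. Altschuler, A. Bhaskara, G. Fu, V. Mirrokni, A. Rostamizadeh, M. Zadimoghaddam. Greedy column subset selection: new bounds and distributed algorithms. *ICML*, 2016. arXiv:1605.08795.
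2. R. Barbosa, A. Ene, H. Nguyen, J. Ward. The power of randomization: distributed submodular maximization on massive datasets. *ICML*, 2015.
3. A. Barron, A. Cohen, W. Dahmen, R. DeVore. Approximation and learning by greedy algorithms. *Annals of Statistics* 36(1):64–94, 2008.
4. C. Boutsidis, E. Liberty, M. Sviridenko. Greedy minimization of weakly supermodular set functions. arXiv:1502.06528, 2015.
5. A. Çivril, M. Magdon-Ismail. Column subset selection via sparse approximation of SVD. *Theoretical Computer Science* 421, 2012.
6. A. Das, D. Kempe. Submodular meets spectral: greedy algorithms for subset selection, sparse approximation and dictionary selection. *ICML*, 2011.
7. R. DeVore, V. Temlyakov. Some remarks on greedy algorithms. *Advances in Computational Mathematics* 5, 1996.
8. R. Khanna, E. Elenberg, A. Dimakis, S. Negahban, J. Ghosh. Scalable greedy feature selection via weak submodularity. *AISTATS*, 2017. arXiv:1703.02723.
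9. V. Mirrokni, M. Zadimoghaddam. Randomized composable core-sets for distributed submodular maximization. *STOC*, 2015.
10. B. Mirzasoleiman, A. Badanidiyuru, A. Karbasi, J. Vondrák, A. Krause. Lazier than lazy greedy. *AAAI*, 2015.
11. Y. Nesterov. *Introductory Lectures on Convex Optimization*. Kluwer, 2004.
12. S. Shalev-Shwartz, N. Srebro, T. Zhang. Trading accuracy for sparsity in optimization problems with sparsity constraints. *SIAM Journal on Optimization* 20(6), 2010.

## A. Appendix

### A.1 Proof of Lemma 3

Suppose the run on $B_1\cup N$ picks a column outside $B_1$, and let $v\in N$ be the first one. Because ties are broken by a fixed ordering, the run on $B_1\cup v$ makes the same choices up to and including $v$. This contradicts $v\in N$. So the run picks only columns of $B_1$ and returns $G_1$.

For the second claim, fix $v\in OPT$. The set $B_1\cup v$ is independent of the machine that receives $v$, and the machines are symmetric. Hence
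$$\Pr[v\notin N]=\Pr[v\in G_1\mid v\in B_1]=\frac1\ell\sum_{i=1}^{\ell}\Pr[v\in G_i\mid v\in B_i]=\Pr[v\in W].\qquad∎$$

### A.2 Proof of Theorem 4

The sampling estimate is from [10]. Normalize $f(OPT)=1$, condition on $T_t$, and let $j=|OPT\setminus T_t|$. If $j\ge1$, the sample meets $OPT\setminus T_t$ with probability at least
$$1-(1-j/n_B)^s\ \ge\ 1-\delta^{j/k}\ \ge\ (1-\delta)\,j/k,$$
where the last step uses concavity. Given this event, a uniformly random member of the intersection is uniform on $OPT\setminus T_t$, by symmetry. Columns already in $T_t$ have zero gain. So, for every $j\ge0$, the expected gain is at least
$$\frac{1-\delta}{k}\sum_{v\in OPT}\big(f(T_t\cup v)-f(T_t)\big)\ \ge\ \frac{(1-\delta)\sigma}{k}\big(1-\sqrt{f(T_t)}\big)_+^2,$$
where the inequality follows as in (3). Remark 2 with $c=(1-\delta)\sigma/k$ now gives
$$1-\mathbb Ef(T_r)\le\frac{\varepsilon}{1-\delta+\varepsilon}\le\varepsilon+\delta.$$
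The last inequality holds because $(\varepsilon+\delta)(1-\delta+\varepsilon)=\varepsilon+\varepsilon^2+\delta-\delta^2\ge\varepsilon$. ∎
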